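\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\HWF}{\mathrm{HWF}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Characterization of the Gevrey wave front set]
{Characterization of the Gevrey wave front set\\
for the Schr\"odinger evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gevrey wave front set, microlocal smoothing effect, long-range perturbation, Dini condition}
\subjclass[2020]{Primary 35A18, Secondary 35B65, 35Q41}

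\begin{abstract}
For the Schr\"odinger equation with variable coefficients and every $s\ge1$, we give a necessary and sufficient condition on the initial data for a backward nontrapping point to lie in the Gevrey wave front set of order $s$ of the solution. The metric need not be asymptotically flat, and the lower order terms may be complex and unbounded. Mizuhara's smoothing theorem follows, with power decay replaced by a Dini condition on the metric and by little-$o$ conditions on the other coefficients. Counterexamples show that each of these conditions is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines the Gevrey singularities of a solution to the time-dependent Schr\"odinger equation from its initial value. We work on $\R^n$ with the operators
\[
P=\frac12\sum_{j,k=1}^n a_{jk}(x)D_jD_k+\sum_{j=1}^n b_j(x)D_j+c(x),
\qquad P_0=-\frac12\Delta,
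\]
where $D_j=-i\partial_{x_j}$, and we write $A=(a_{jk})$, $b=(b_j)$. Fix $s\ge1$. Let $S^m_s$ be the class of smooth functions $f$ on $\R^n$ such that, for some $C$,
\[
|\partial^\alpha f(x)|\le C^{1+|\alpha|}\alpha!^s\jap x^{m-|\alpha|}
\qquad(\alpha\in\mathbb Z_+^n,\ x\in\R^n).
\]

\medskip
\noindent{\bf Assumption (H)}
\begin{itemize}
\item[(H1)] $A$ is real, symmetric and uniformly positive definite, and
\[
A,\ \im b\in S^0_s,\qquad \re b,\ \im c\in S^1_s,\qquad \re c\in S^2_s.
\]
\item[(H2)] There are $K_0>0$ and a nonincreasing $\varepsilon:[0,\infty)\to(0,\infty)$ such that $E(x)=A(x)x-x$ satisfies
\[
|\partial^\alpha E(x)|\le K_0^{|\alpha|}\alpha!^s\varepsilon(|x|)\jap x^{1-|\alpha|},
\qquad \int_1^\infty\varepsilon(r)\,\frac{dr}r<\infty.
\]
\item[(H3)] For some $c_0>0$, $(x\cdot\partial_x)A(x)\le(2-c_0)A(x)$ when $|x|$ is large.
\item[(H4)] As $|x|\to\infty$,
\begin{align*}
\re b&=o(|x|),& \re c&=o(|x|^2),\\
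\im b&=o(|x|^{1/s-1}),& \im c&=o(|x|^{1/s}).
\end{align*}
\end{itemize}

\medskip
\noindent{\bf Remark.}\enskip
Mizuhara \cite{Mi} assumes that $s>1$ and that, for some $\sigma>0$,
\begin{equation}\label{eq:power}
\begin{gathered}
A-I\in S_s^{-\sigma},\qquad \re b\in S_s^{1-\sigma},\qquad \re c\in S_s^{2-\sigma},\\
\im b\in S_s^{1/s-1-\sigma},\qquad \im c\in S_s^{1/s-\sigma}.
\end{gathered}
\end{equation}
This implies (H) with $\varepsilon(r)=C(1+r)^{-\sigma}$. Condition (H2) concerns only the action of $A$ on the radial direction, and (H3) is automatic if $A\to I$. Thus (H) admits asymptotically conic metrics. It also admits metrics with no limit at infinity, such as
$A=I+\kappa\sin(\log\jap x)\jap x^{-2}(|x|^2I-x\otimes x)$ with $\kappa$ small.

\medskip
By a solution we mean any $u\in C([0,T];L^2(\R^n))$ that satisfies
\begin{equation}\label{eq:ivp}
\partial_tu+iPu=0\quad\text{in }\mathcal D'((0,T)\times\R^n),\qquad u(0)=u_0.
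\end{equation}
Well-posedness is not assumed.

Earlier results on the singularities of $u(t)$ are of two kinds. Those of the first kind give sufficient conditions for microlocal regularity. They begin with Craig, Kappeler and Strauss \cite{CKS}. They include \cite{Wu,Na1} in the $C^\infty$ class, \cite{RZ,MNS1} in the analytic class, and \cite{KT,Mi} in Gevrey classes. Nakamura \cite{Na1} expressed the condition through the homogeneous wave front set, and the main theorem of \cite{Mi} is the Gevrey version of his result under \eqref{eq:power}. Kajitani and Taglialatela \cite{KT} do not require asymptotic flatness; we do not claim to cover their hypotheses.

Results of the second kind give necessary and sufficient conditions. In the $C^\infty$ class they were obtained by Hassell and Wunsch \cite{HW} and Ito and Nakamura \cite{IN} for short-range scattering metrics, and by Nakamura \cite{Na2} for long-range perturbations of $P_0$. See Fujii and Ito \cite{FI} for space-time singularities. In the analytic class they are due to Martinez, Nakamura and Sordoni \cite{MNS2,MNS3}. The papers closest to ours are \cite{Na2} and \cite{MNS3}. Both treat self-adjoint, asymptotically flat operators with a power rate $\sigma>0$, and both modify the free evolution in momentum space.

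We prove a result of the second kind under (H). To our knowledge it is the first for variable coefficients with $1<s<\infty$, even under \eqref{eq:power}. For $s=1$ it removes self-adjointness, flatness and the power rate from the hypotheses of \cite{MNS3}. Our modifier is multiplication by a function of modulus one. This idea comes from scattering theory (Yafaev \cite{Ya}, Derezi\'nski and G\'erard \cite{DG}) and is related to the gauge factor $e^{i|x|^2/2t}$ of \cite{HW}. The use of convexity, as in (H3), in place of prescribed asymptotics also has a precedent in scattering theory \cite{IS}. A pseudoconformal change of variables reduces \eqref{eq:ivp} to a differential equation on a fixed ball whose coefficients have time-integrable Gevrey norms. We treat that equation by exponentially weighted estimates, in the tradition of \cite{Ma,MNS1,Mi}.

We recall the two wave front sets, in the form used in \cite{Mi}. The FBI transform
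\[
T_hf(x,\xi)=2^{-n/2}(\pi h)^{-3n/4}\int e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}f(y)\,dy
\]
is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$.

\begin{definition}
A point $(x_0,\xi_0)$ with $\xi_0\ne0$ lies outside $\WF_s(f)$ if
$\|T_hf\|_{L^2(U)}=O(e^{-\delta h^{-1/s}})$ as $h\to0$, for some neighborhood $U$ of the point and some $\delta>0$.
\end{definition}

\begin{definition}
A point of $\R^{2n}\setminus\{0\}$ lies outside $\HWF_s(f)$ if
$e^{\delta(|x|^{1/s}+|\xi|^{1/s})}T_1f$ is square integrable on a conic neighborhood of the point for some $\delta>0$.
\end{definition}

The first is the usual Gevrey wave front set, which is conic in $\xi$. It is the analytic wave front set when $s=1$.

Let $p(x,\xi)=\frac12A(x)\xi\cdot\xi$. An integral curve $\gamma(\tau)=(y(\tau),\eta(\tau))$ of the Hamilton field $H_p$ is \emph{backward nontrapping} if $|y(\tau)|\to\infty$ as $\tau\to-\infty$. By Lemma \ref{lem:escape} such a curve has an asymptotic momentum
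$\eta_-=\lim_{\tau\to-\infty}\eta(\tau)\ne0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. There is a real function $\Theta_0\in C^\infty(\R^n\setminus\{0\})$ such that
\begin{equation}\label{eq:xminus}
x_-=\lim_{\tau\to-\infty}\bigl(y(\tau)-\tau\eta(\tau)+\nabla\Theta_0(y(\tau))\bigr)
\end{equation}
exists for every backward nontrapping $\gamma$. For each $t_0\in(0,T]$ there is a real function $\Theta\in C^\infty(\R^n)$, with $\Theta=o(|x|^2)$, such that
\begin{equation}\label{eq:main}
\gamma(\tau)\in\WF_s(u(t_0))
\iff
(x_-+\tau\eta_-,\eta_-)\in\WF_s\bigl(e^{-it_0P_0}(e^{i\Theta}u_0)\bigr)
\end{equation}
for every solution $u$, every backward nontrapping $\gamma$ and every $\tau\in\R$.

If in addition $x\cdot E(x)$, $x\cdot\re b(x)$ and $\re c(x)$ belong to $S_s^{1-\sigma}$ for some $\sigma>0$, one can take $\Theta_0=\Theta=0$.
\end{theorem}

The phases are built from $A$, $\re b$ and $\re c$. The imaginary parts have no effect on the nontrapped singularities. The next corollary contains \cite[Theorem 1.1]{Mi}.

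\begin{corollary}\label{cor:smooth}
Assume \textup{(H)}. Let $\gamma$ be backward nontrapping and let $t_0>0$. For $0<t<t_0$, $t\le T$,
\begin{equation}\label{eq:hwf}
(-t_0\eta_-,\eta_-)\in\HWF_s(u_0)\iff((t-t_0)\eta_-,\eta_-)\in\HWF_s(u(t)).
\end{equation}
If $t_0\le T$, then
\begin{equation}\label{eq:smooth}
(-t_0\eta_-,\eta_-)\notin\HWF_s(u_0)\ \Longrightarrow\ \gamma\cap\WF_s(u(t_0))=\emptyset,
\end{equation}
and the conclusion persists at all times in $(0,T]$ near $t_0$. The hypothesis of \eqref{eq:smooth} holds for every $t_0$ if, for some $\delta>0$, $e^{\delta|x|^{1/s}}u_0$ is square integrable on an open cone containing $-\eta_-$.
\end{corollary}

One may ask whether the rate in (H2) can be dropped, or whether $o$ can be replaced by $O$ in (H4). Both answers are negative, already for \eqref{eq:smooth}.

\begin{theorem}\label{thm:sharp}
Let $t_0>0$ and $\gamma(\tau)=(\tau e_1,e_1)$, where $e_1=(1,0,\dots,0)$.
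\begin{enumerate}
\item[\textup{(1)}] Let $n\ge2$. Suppose that $\varepsilon(r)$ decreases to $0$, that $(1+r)\varepsilon(r)$ is nondecreasing, and that $\int_1^\infty\varepsilon(r)\,dr/r=\infty$. There is a uniformly positive definite real symmetric $A$, with
\[
|\partial^\alpha(A(x)-I)|\le C^{1+|\alpha|}\alpha!\,\varepsilon(|x|)\jap x^{-|\alpha|},
\]
for which $\gamma$ is an integral curve of $H_p$ and the following holds. With $P=\frac12\sum D_ja_{jk}D_k$, some $u_0\in L^2$ vanishing on $\{x_1<0\}$ satisfies $\gamma\cap\WF_s(e^{-it_0P}u_0)\ne\emptyset$ for all $s\ge1$.
\item[\textup{(2)}] Let $n\ge1$, $s\ge1$, $A=I$ and $T=t_0$. If any one of the four conditions in \textup{(H4)} is weakened from $o$ to $O$, even with an arbitrarily small constant, then \eqref{eq:smooth} fails for some $P$ and $u$.
\end{enumerate}
\end{theorem}

In case (1) no choice of real $\Theta$ and of $x_-$ can make \eqref{eq:main} true, by Corollary \ref{cor:smooth} applied to $P_0$ and $e^{i\Theta}u_0$.

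Section \ref{sec:norm} collects facts on Gevrey norms. Section \ref{sec:est} proves a local propagation theorem, and Section \ref{sec:phase} constructs the phases. The three results above are proved in Sections \ref{sec:main}, \ref{sec:cor} and \ref{sec:sharp}. Throughout, $B_r(X)$ is the open ball with center $X$ and radius $r$.

\section{Gevrey norms}\label{sec:norm}

For an open set $\Omega\subset\R^n$ and $\rho>0$, put
\[
\|f\|_{\rho,\Omega}=\sum_\alpha\frac{\rho^{|\alpha|}}{\alpha!\,|\alpha|!^{s-1}}\sup_\Omega|\partial^\alpha f|,
\]
and let $[f]_{\rho,\Omega}$ be the same sum without the term $\alpha=0$. For vectors and matrices we take the maximum over the entries. The functions of finite norm form a Banach space. The following properties are classical.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item[\textup{(1)}] $\|fg\|_{\rho,\Omega}\le\|f\|_{\rho,\Omega}\|g\|_{\rho,\Omega}$ and $\|\partial^\beta f\|_{\rho/2,\Omega}\le C_{\beta,\rho}\|f\|_{\rho,\Omega}$.
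\item[\textup{(2)}] If $g:\Omega'\to\Omega$ and $[g]_{\rho',\Omega'}\le\rho$, then $\|f\circ g\|_{\rho',\Omega'}\le\|f\|_{\rho,\Omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product bound follows from Leibniz's rule and $j!\,k!\le(j+k)!$. The derivative bound holds because $(\alpha+\beta)!/\alpha!$ and $|\alpha+\beta|!/|\alpha|!$ grow polynomially in $\alpha$.

For (2), substitute the formal Taylor series of $g$ into that of $f$. A term of degree $k\ge1$ is a product of a coefficient of $f$ of some degree $m$ and of $m$ coefficients of $g$, of degrees $k_i\ge1$ with $\sum k_i=k$. A set of $k$ elements has at least $m!$ ordered partitions into blocks of sizes $k_i$, so $m!\,k_1!\cdots k_m!\le k!$. Summing the terms gives
\[
\|f\circ g\|_{\rho',\Omega'}\le\sum_\beta\frac{\sup|\partial^\beta f|}{\beta!\,|\beta|!^{s-1}}[g]_{\rho',\Omega'}^{|\beta|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scale}
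Let $\Omega\Subset\R^n\setminus\{0\}$ and $f\in S^m_s$. For small $\rho$ we have $\|f(\tau\,\cdot)\|_{\rho,\Omega}\le C\jap\tau^m$ for all $\tau\in\R$. If $f=o(|x|^m)$, this norm is $o(|\tau|^m)$ as $|\tau|\to\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $|\tau|/\jap{\tau z}$ is bounded for $z\in\Omega$. In the second case interpolation gives $\partial^\alpha f=o(|x|^{m-|\alpha|})$ for each $\alpha$, and dominated convergence applies to the series.
\end{proof}

\section{Microlocal exponential estimates}\label{sec:est}

In this section $\Omega$ is an open ball, and functions on $\Omega$ are extended by zero. All functions and intervals may depend on a small parameter $h$. Constants, $\rho$ and $\Omega$ do not.

For an amplitude $a(x,y)$ write $T_h[a]f(x,\xi)=T_h(a(x,\cdot)f)(x,\xi)$. Plancherel's formula gives
\begin{equation}\label{eq:planch}
\int|T_h[a]f(x,\xi)|^2d\xi=(\pi h)^{-n/2}\int e^{-|x-y|^2/h}|a(x,y)f(y)|^2dy.
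\end{equation}

\begin{definition}
Let $f_h$ be bounded in $L^2(\Omega)$, and let $X_h=(x_h,\xi_h)$ stay in a compact subset of $\Omega\times\R^n$. We call $f_h$ \emph{$s$-negligible at $X_h$} if, for some $r,\delta>0$,
\[
\|T_hf_h\|_{L^2(B_r(X_h))}=O(e^{-\delta h^{-1/s}})\qquad(h\to0).
\]
\end{definition}

By \eqref{eq:planch} this property depends only on the values of $f_h$ in a ball of fixed radius about $x_h$. It is unchanged when $X_h$ is replaced by $X_h+o(1)$.

We consider differential operators and their symbols
\[
Q(\theta)=\sum_{|\alpha|\le2}q_\alpha(\theta,x)(hD_x)^\alpha,\qquad
q=\sum_{|\alpha|\le2}q_\alpha\xi^\alpha,
\]
for $\theta$ in an interval $J=[\theta_0,\theta_1]$. The $q_\alpha$ and their $x$-derivatives are continuous on $J\times\Omega$. Set
\[
m(\theta)=\sum_\alpha\|q_\alpha(\theta)\|_{\rho,\Omega},\qquad
m_1(\theta)=\sum_\alpha\sup_\Omega|\im q_\alpha(\theta)|.
\]
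Let $w\in C(J;L^2(\Omega))$ satisfy
\begin{equation}\label{eq:local}
(hD_\theta+Q)w=0,\qquad \sup_{\theta,h}\|w(\theta)\|_{L^2(\Omega)}<\infty.
\end{equation}
The length of $J$ is not restricted in the next theorem.

\begin{theorem}\label{thm:prop}
Suppose that
\[
\int_Jm\,d\theta=O(1),\qquad\int_Jm_1\,d\theta=o(h^{1-1/s}).
\]
Let $X_h(\theta)$ be an integral curve of $H_{\re q}$ that stays in a fixed compact subset of $\Omega\times\R^n$. Then $w(\theta_0)$ is $s$-negligible at $X_h(\theta_0)$ if and only if $w(\theta_1)$ is $s$-negligible at $X_h(\theta_1)$.
\end{theorem}

Two lemmas precede the proof. Let $\psi$ be a function on $\R^{2n}$ with $0\le\psi\le L$ and $|\nabla\psi|\le L$. For $0<\delta\le1$ put
\[
\Psi=\delta h^{-1/s}\psi,\qquad \nu=\delta h^{1-1/s},\qquad \|f\|_\Psi=\|e^\Psi T_hf\|.
\]
Note that $\|f\|\le\|f\|_\Psi$. For $s>1$, the proof of part (2) below follows \cite[Section 3]{HLSZ}.

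\begin{lemma}\label{lem:bound}
\begin{enumerate}
\item[\textup{(1)}] There is $C=C(n,L)$ such that, for all $\alpha$,
\[
\|e^\Psi T_h[(y-x)^\alpha]f\|\le\bigl(C\nu+C\sqrt{h|\alpha|}\bigr)^{|\alpha|}\|f\|_\Psi.
\]
\item[\textup{(2)}] Let $f$ be supported in a fixed compact subset of $\Omega$. There are $C,\delta_0>0$ such that, for $\delta\le\delta_0$,
\[
\|e^\Psi T_h[a]f\|_{L^2(\Omega\times\R^n)}\le C\sup_{x\in\Omega}\|a(x,\cdot)\|_{\rho,\Omega}\,\|f\|_\Psi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\in\mathbb C^n$, completing the square gives
\[
|T_h[e^{k\cdot(y-x)/h}]f(x,\xi)|=e^{|\re k|^2/2h}|T_hf(x+\re k,\xi-\im k)|.
\]
The weighted norm of this function is at most $e^{|k|^2/2h+L\nu|k|/h}\|f\|_\Psi$. Let $j=|\alpha|\ge1$. Cauchy's formula on $|k_1|=\dots=|k_n|=r$ bounds the left side of (1) by
\[
j^j(h/r)^j\exp\bigl(nr^2/2h+\sqrt nL\nu r/h\bigr)\|f\|_\Psi.
\]
Take $r=hj/(\nu+\sqrt{hj})$, so that $r^2/h\le j$ and $\nu r/h\le j$.

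(2) Normalize the supremum to be $1$. Let first $s>1$. Multiplying $a$ by a Gevrey cutoff in $y$ equal to $1$ on the support of $f$, we may assume that its Fourier transform in $y$ is bounded by $Ce^{-\kappa|k|^{1/s}}$ for some $\kappa>0$. Then
\[
|T_h[a]f(x,\xi)|\le C\int e^{-\kappa|k|^{1/s}}|T_hf(x,\xi-hk)|\,dk.
\]
Moreover
\[
|\Psi(x,\xi)-\Psi(x,\xi-hk)|\le L\delta h^{-1/s}\min(1,h|k|)\le L\delta|k|^{1/s}.
\]
Minkowski's inequality proves the claim if $L\delta_0<\kappa$.

Let now $s=1$. Take $N=[\kappa/h]$ with a small fixed $\kappa>0$, and expand $a(x,\cdot)$ at $x$:
\[
a=\sum_{|\alpha|<N}a_\alpha(x)(y-x)^\alpha+r_N,\qquad
|a_\alpha|\le\rho^{-|\alpha|},\quad |r_N|\le(n|y-x|/\rho)^N.
\]
If $\kappa$ and $\delta_0$ are small, (1) bounds the contribution of each $\alpha$ by $2^{-|\alpha|}\|f\|_\Psi$. By \eqref{eq:planch} and $|z|^{2N}e^{-|z|^2/2h}\le(2hN)^N$,
\[
\|T_h[r_N]f\|^2_{L^2(\Omega\times\R^n)}\le2^{n/2}(2n^2\kappa/\rho^2)^N\|f\|^2\le Ce^{-2\kappa/h}\|f\|^2.
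\]
This absorbs the factor $e^{2\Psi}$ when $L\delta_0\le\kappa$.
\end{proof}

Fix a compact set $\mathcal K\subset\Omega\times\R^n$, and $\chi\in C_0^\infty(\Omega)$ equal to $1$ near its projection. Let $\psi(\theta,\cdot)\ge0$ be supported in $\mathcal K$. We assume that $\psi$ is $C^1$ in $\theta$ and that its derivatives of order at most two in $(x,\xi)$ are bounded by $L$. For $w$ as in \eqref{eq:local}, put
\[
\varrho=|T_h(\chi w)|^2,\qquad F(\theta)=\iint(e^{2\Psi}-1)\varrho\,dx\,d\xi.
\]

\begin{lemma}\label{lem:energy}
There are $C,\delta_0>0$ such that, for $0<\delta\le\delta_0$,
\begin{align*}
\frac{dF}{d\theta}\le{}&\iint\Bigl\{2(\partial_\theta\Psi+H_{\re q}\Psi)e^{2\Psi}
+\frac2h(\im q)(e^{2\Psi}-1)\Bigr\}\varrho\,dx\,d\xi\\
&+C\Bigl\{m+h^{-1/s}\bigl(\delta^2m+\delta\sqrt{mm_1}\bigr)\Bigr\}(F+1).
\end{align*}
\end{lemma}

\begin{proof}
Write $f=\chi w$ and $\mu=e^{2\Psi}-1$. Then $\mu$ is supported in $\mathcal K$, and $\|f\|_\Psi^2\le C(F+1)$. The equation shows that $T_hf$ is $C^1$ in $\theta$ and that
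\[
\partial_\theta\varrho=\frac2h\im\bigl(\overline{T_hf}\;T_h(Qf-[Q,\chi]w)\bigr).
\]
On $\mathcal K$ we have $|T_h[Q,\chi]w|\le Cme^{-1/(Ch)}$, since $\nabla\chi$ vanishes near the projection of $\mathcal K$. For small $\delta_0$ this term contributes at most $Cm(F+1)$.

Move $Q$ onto the Gaussian kernel. This gives $T_hQf=T_h[q(y,\xi+i(x-y))+hr_0]f$, where $\xi$ is a parameter in the amplitude. By Taylor's formula at $y=x$, the amplitude equals
\begin{equation}\label{eq:taylor}
q(x,\xi)+(\partial_xq-i\partial_\xi q)\cdot(y-x)+\sum_{|\beta|=2}(y-x)^\beta r_\beta+hr_0.
\end{equation}
Here $r_0$ and $r_\beta$ are polynomials in $\xi$ of degree at most two. Their coefficients $a(x,y)$ satisfy $\|a(x,\cdot)\|_{\rho/2,\Omega}\le Cm$ for $x\in\Omega$.

Differentiating the kernel of $T_h$, we find
\[
\overline{T_hf}\;T_h[y-x]f=\frac h2(\partial_x+i\partial_\xi)\varrho.
\]
Hence the first two terms of \eqref{eq:taylor} contribute to $\partial_\theta\varrho$ exactly
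\[
\frac2h(\im q)\varrho-H_{\re q}\varrho+\nabla\im q\cdot\nabla\varrho.
\]
Multiply by $\mu$ and integrate by parts. The first two summands, together with $\iint(\partial_\theta\mu)\varrho$, give the integral in the lemma. Interpolation gives $|\nabla\im q|\le C\sqrt{mm_1}$ on $\mathcal K$. So the third summand contributes at most $C(m+\delta h^{-1/s}\sqrt{mm_1})\|f\|_\Psi^2$.

By Lemma \ref{lem:bound}\,(2), the term $hr_0$ contributes at most $Cm\|f\|_\Psi^2$. For the remaining terms we use $T_h[(y-x)^\beta a]f=(-hD_\xi)^\beta T_h[a]f$ and integrate by parts. We must estimate
\[
\frac2h\iint(hD_\xi)^\beta\bigl(\mu\,\xi^\alpha\,\overline{T_hf}\bigr)\,T_h[a]f\,dx\,d\xi,
\qquad|\beta|=2,\ |\alpha|\le2.
\]
For $|\beta'|\le2$ we have
\begin{align*}
|(hD_\xi)^{\beta'}(\mu\xi^\alpha)|&\le C(\nu+\sqrt h)^{|\beta'|}e^{2\Psi},\\
\|e^\Psi(hD_\xi)^{\beta'}T_hf\|&\le C(\nu+\sqrt h)^{|\beta'|}\|f\|_\Psi,
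\end{align*}
the latter by Lemma \ref{lem:bound}\,(1). Part (2) now bounds the expression by $Cm(1+\nu^2/h)\|f\|_\Psi^2$. Finally, $\nu^2/h=\delta^2h^{1-2/s}\le\delta^2h^{-1/s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
By time reversal it suffices to prove one implication. Suppose that $T_hw(\theta_0)$ is $O(e^{-\delta_1h^{-1/s}})$ in $L^2(B_r(X_h(\theta_0)))$. Since $\int m=O(1)$, Gronwall's inequality shows the following for small fixed $r$. The flow $\Phi_\theta$ of $H_{\re q}$, starting at time $\theta_0$, is defined on this ball for all $\theta\in J$. It takes values in a fixed compact set $\mathcal K\subset\Omega\times\R^n$. The derivatives of order at most two of $\Phi_\theta$ and $\Phi_\theta^{-1}$ are uniformly bounded.

Let $0\le\psi_0\le1$ be a translate of a fixed cutoff, supported in the ball and equal to $1$ on $B_{r/2}(X_h(\theta_0))$. Set $\psi(\theta)=\psi_0\circ\Phi_\theta^{-1}$. Then $\partial_\theta\Psi+H_{\re q}\Psi=0$, and $\psi(\theta_1)=1$ on $B_{r'}(X_h(\theta_1))$ for a fixed $r'>0$.

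For small $\delta$ we have $F(\theta_0)=O(1)$. Also $\int\sqrt{mm_1}=o(1)$ by the Schwarz inequality. Lemma \ref{lem:energy} therefore gives
$F(\theta_1)\le C\exp((C_1\delta^2+o(1))h^{-1/s})$, with $C_1$ independent of $\delta$. Thus
\[
\|T_h\chi w(\theta_1)\|^2_{L^2(B_{r'}(X_h(\theta_1)))}
\le C\exp\bigl((-2\delta+C_1\delta^2+o(1))h^{-1/s}\bigr).
\]
It remains to take $\delta<1/C_1$.
\end{proof}

\begin{corollary}\label{cor:inv}
Each of the following is equivalent to the $s$-negligibility of $f_h$ at $(x_h,\xi_h)$.
\begin{enumerate}
\item[\textup{(1)}] $e^{i\phi_h/h}f_h$ is $s$-negligible at $(x_h,\xi_h+\nabla\phi_h(x_h))$. Here $\phi_h$ is real and $\|\phi_h\|_{\rho,\Omega}=O(1)$.
\item[\textup{(2)}] $f_h(\lambda\,\cdot)$ is $s$-negligible at $(x_h/\lambda,\lambda\xi_h)$. Here $\lambda\ne0$ is fixed.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:prop} to $e^{i\theta\phi_h/h}f_h$, with $q=-\phi_h$. For (2) with $\lambda>0$, apply it on a large ball to $f_h(e^\theta x)$, with $q=-x\cdot\xi$. The case $\lambda=-1$ follows from the definition of $T_h$.
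\end{proof}

\section{Construction of the phase}\label{sec:phase}

Assume (H). For $h\ge0$ put $p_h=p+h\re b\cdot\xi+h^2\re c$. For $\tau<0$ we use the variables
\[
z=x/\tau,\qquad v=\xi-z,\qquad \ell=\log|\tau|.
\]
Functions of $\tau$ are also regarded as functions of $\ell$, and a prime means $\partial_\ell=\tau\partial_\tau$. With all coefficients evaluated at $\tau z$, set
\begin{align*}
Y_h&=(A-I)z+h\re b,\\
V_h&=\tfrac12(A-I)z\cdot z+h\re b\cdot z+h^2\re c,\\
K_h(\tau,z,v)&=\tfrac12Av\cdot v+Y_h\cdot v+V_h.
\end{align*}
Observe that $(A-I)z=E(\tau z)/\tau$ and that
\begin{equation}\label{eq:pK}
p_h(\tau z,z+v)=K_h+z\cdot v+\tfrac12|z|^2.
\end{equation}
The Hamilton equations of $p_h$ become
\begin{equation}\label{eq:ham}
z'=\partial_vK_h,\qquad v'=-v-\partial_zK_h.
\end{equation}
The next lemma is the only place where (H3) is used.

\begin{lemma}\label{lem:escape}
Let $\gamma$ be backward nontrapping. Then $y(\tau)/\tau$ and $\eta(\tau)$ have a common nonzero limit as $\tau\to-\infty$, and $v=\eta-y/\tau$ satisfies $\int_0^\infty|v|\,d\ell<\infty$.
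\end{lemma}

\begin{proof}
Write $\dot A=(x\cdot\partial_x)A$. The energy $p>0$ is constant on $\gamma$, so $\eta$ and $dy/d\tau$ are bounded. For large negative $\tau$, (H3) gives
\[
\frac d{d\tau}(y\cdot\eta)=A\eta\cdot\eta-\tfrac12\dot A\eta\cdot\eta\ge c_0p.
\]
Hence $C^{-1}\le|z|\le C$ for such $\tau$. By (H2), the functions $Y_0$, $\partial_zY_0$ and $\partial_zV_0$ are $O(\varepsilon_1)$ along the curve, where $\varepsilon_1(\ell)=\varepsilon(e^\ell/C)$ is integrable at $+\infty$.

Differentiate $N=A(\tau z)v\cdot v$ using \eqref{eq:ham}. The terms cubic in $v$ cancel, and
\[
N'=\dot Av\cdot v-2N+O(\varepsilon_1|v|)\le-c_0N+C\varepsilon_1\sqrt N.
\]
It follows that $\sqrt N$ is integrable in $\ell$ and tends to $0$. Then $z'=Av+Y_0$ is integrable as well.
\end{proof}

Let $\Omega_j=\{2^{-j}<|z|<2^j\}$ for $j=1,2$. Fix $t_0>0$, and let $J_h=(-\infty,\log(t_0/h)]$, with $J_0=\R$. To include $s=1$ we use the analytic function $\chi_R(x)=|x|^2/(R^2+|x|^2)$, $R\ge1$, in place of a cutoff. Set
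\[
K_h^R=\tfrac12Av\cdot v+\chi_R(\tau z)(Y_h\cdot v+V_h).
\]
Take $\rho$ small, and write $\|\cdot\|_*=\|\cdot\|_{4\rho,\Omega_2}$ for the norm in $z$. Lemma \ref{lem:scale}, (H2) and Cauchy's estimates give
\begin{equation}\label{eq:coef}
\begin{gathered}
\|A(\tau\,\cdot)\|_*\le C,\qquad \|Y_h\|_*+\|V_h\|_*\le C\beta_h,\\
\|\chi_R(\tau\,\cdot)\|_*\le C\min(1,\tau^2/R^2),\qquad
\|1-\chi_R(\tau\,\cdot)\|_*\le CR^2/\tau^2.
\end{gathered}
\end{equation}
Here $C$ is independent of $R$, $h$ and $\tau$, and
\[
\beta_h=\varepsilon(|\tau|/4)+h\|\re b(\tau\,\cdot)\|_*+h^2\|\re c(\tau\,\cdot)\|_*
\]
is uniformly bounded on $J_h$ for $h\le1$. Put
\[
g_h=\min(1,\tau^2/R^2)\beta_h,\qquad
\bar g_h(\ell)=\int_{-\infty}^\ell e^{(r-\ell)/2}g_h(r)\,dr.
\]
The Dini condition and, respectively, (H4) with Lemma \ref{lem:scale} imply
\begin{equation}\label{eq:small}
\lim_{R\to\infty}\int_\R g_0\,d\ell=0,\qquad
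\lim_{h\to0}\int_{J_h}(g_h-g_0)\,d\ell=0.
\end{equation}
For fixed $R$, the function $\bar g_0$ is integrable and tends to $0$ at $+\infty$. Also $\bar g_h-\bar g_0\to0$ in both $L^1(J_h)$ and $L^\infty(J_h)$. Hence $\bar g_h$ is uniformly bounded on $J_h$, and
\begin{equation}\label{eq:tail}
\begin{gathered}
\lim_{\ell_*\to\infty}\limsup_{h\to0}\int_{\ell_*}^{\log(t_0/h)}(g_h+\bar g_h)\,d\ell=0,\\
\lim_{h\to0}\bar g_h(\log(t_0/h))=0.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:phase}
There are $R$, independent of $t_0$, and $h_0>0$ such that for $0\le h\le h_0$ there is a real smooth function $\varphi_h(\tau,z)$, defined for $\ell\in J_h$ and $z\in\Omega_1$, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\varphi_h'+\varphi_h+K_h^R(\tau,z,\nabla\varphi_h)=0$.
\item[\textup{(2)}] $\|\varphi_h\|_{\rho,\Omega_1}+\|\nabla\varphi_h\|_{\rho,\Omega_1}\le C\bar g_h(\ell)$.
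\item[\textup{(3)}] $\nabla\varphi_h(\tau,\cdot)\to\nabla\varphi_0(\tau,\cdot)$ uniformly as $h\to0$, for each $\tau$.
\item[\textup{(4)}] There are real smooth functions $\Theta_0$ on $\R^n\setminus\{0\}$, independent of $t_0$, and $\Theta=o(|x|^2)$ on $\R^n$, such that for small $h>0$
\[
\varphi_0(\tau,z)=\tau^{-2}\Theta_0(\tau z),\qquad
t_0\varphi_h(-t_0/h,z)=h^2\Theta(-t_0z/h).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=K_h^R$, $g=g_h$, $G=\int_{J_h}g$ and $\|\cdot\|=\|\cdot\|_{\rho,\Omega_1}$.

\emph{Step 1: characteristics.} Fix $\ell_1\in J_h$. For $\ell\le\ell_1$ we solve
\begin{equation}\label{eq:fixed}
\begin{aligned}
z(\ell)&=z_1-\int_\ell^{\ell_1}\partial_vK(r,z(r),v(r))\,dr,\\
v(\ell)&=-\int_{-\infty}^\ell e^{r-\ell}\partial_zK(r,z(r),v(r))\,dr.
\end{aligned}
\end{equation}
We regard $z(\ell)$ and $v(\ell)$ as real functions of $z_1\in\Omega_1$, continuous in $\ell$ for the norm $\|\cdot\|$. We work in the ball
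\[
\Lambda^{-1}\sup_\ell\|z-z_1\|+\sup_\ell\|v\|+\int_{-\infty}^{\ell_1}\|v\|\,d\ell\le d,
\]
where $\Lambda\ge1$ and $\Lambda d\le\min(\rho,1/(8n))$. In this ball $z(\ell)$ maps $\Omega_1$ into $\Omega_2$, and $[z(\ell)]_{\rho,\Omega_1}\le2\rho$.

Let $(z,v)$ and $(\tilde z,\tilde v)$ lie in the ball, and let $\Delta$ denote the difference of the corresponding values. Put $\omega=\|v\|+\|\tilde v\|$. Lemma \ref{lem:norm}, \eqref{eq:coef} and the mean value formula give
\begin{align*}
\|\Delta\partial_vK\|&\le C\|\Delta v\|+C(\omega+g)\|\Delta z\|,\\
\|\Delta\partial_zK\|&\le C(\omega+g)(\|\Delta v\|+\|\Delta z\|).
\end{align*}
So the right side of \eqref{eq:fixed} defines a map with Lipschitz constant at most $C(\Lambda^{-1}+\Lambda(d+G))$. It moves the center of the ball by at most $CG$.

Choose $\Lambda$ large and then $d$ small. Next choose $R$ and $h_0$ by \eqref{eq:small} so that $G\le d$ and $CG\le d/4$. The map is then a contraction with constant $1/2$, and its fixed point lies in the ball of radius $d/2$. The same estimates with absolute values in place of $\|\cdot\|$ give uniqueness in the ball of radius $d$ for each individual $z_1$.

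\emph{Step 2: the action.} Along this solution define
\[
\varphi_h(\ell_1,z_1)=\int_{-\infty}^{\ell_1}e^{\ell-\ell_1}(v\cdot z'-K)\,d\ell.
\]
If $\partial$ is a derivative in $z_1$, the equations $z'=\partial_vK$ and $v'+v=-\partial_zK$ give
$e^\ell\partial(v\cdot z'-K)=(e^\ell v\cdot\partial z)'$. Therefore $\nabla\varphi_h(\ell_1,z_1)=v(\ell_1)$.

Restrict the curve, or continue it slightly, to a final time $\ell$ near $\ell_1$. By pointwise uniqueness it is the solution with final point $z(\ell)$. The map $(\ell,z_1)\mapsto(\ell,z(\ell))$ is a local diffeomorphism near $\ell=\ell_1$. Hence $\varphi_h$ is smooth, and
\[
\frac d{d\ell}\varphi_h(\ell,z(\ell))+\varphi_h=v\cdot z'-K.
\]
This is (1).

\emph{Step 3: estimates.} We have $v\cdot z'-K=\frac12Av\cdot v-\chi_RV_h$. This function and $\partial_zK$ have norm at most $C(\|v\|^2+g)\le\frac12\|v\|+Cg$, because $d$ is small. Let
\[
M(\ell)=\int_{-\infty}^\ell e^{r-\ell}\bigl(\tfrac12\|v\|+Cg\bigr)\,dr.
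\]
Then $\|v\|\le M$ and $\|\varphi_h(\ell_1)\|\le M(\ell_1)$. The function $M$ is bounded and satisfies $M'\le-\frac12M+Cg$. So $M\le C\bar g_h$, which proves (2).

The contractions for $h$ and for $0$ differ by at most $C\int_{J_h}(g_h-g_0)$. So do their fixed points, and (3) follows.

\emph{Step 4: scaling.} For $\lambda>0$,
\[
K^R_{\lambda h}(\tau/\lambda,\lambda z,\lambda v)=\lambda^2K^R_h(\tau,z,v).
\]
Pointwise uniqueness gives $\varphi_{\lambda h}(\tau/\lambda,\lambda z)=\lambda^2\varphi_h(\tau,z)$ for $\lambda$ near $1$. For fixed $x$, the quantities $\tau^2\varphi_0(\tau,x/\tau)$ and $t_0h^{-2}\varphi_h(-t_0/h,-hx/t_0)$ are therefore constant on their intervals of definition in $\tau$ and $h$. They define $\Theta_0(x)$ for $x\ne0$, and $\Theta(x)$ for large $|x|$. Extend $\Theta$ smoothly to $\R^n$. By (2) and \eqref{eq:tail}, $\Theta=o(|x|^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

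Replacing $\gamma$ by $\gamma(\cdot+\tau)$ changes the limit \eqref{eq:xminus} into $x_-+\tau\eta_-$. Replacing it by $(y(\lambda\,\cdot),\lambda\eta(\lambda\,\cdot))$, $\lambda>0$, preserves $x_-$ and multiplies $\eta_-$ by $\lambda$. Since $\WF_s$ is conic, it suffices to treat the point $\gamma(0)$ when $|\eta_-|=1$. Let $\Omega=B_{1/4}(\eta_-)\subset\Omega_1$.

\smallskip
\emph{Step 1: the transformed equation.} The function $U_h(\tau)=u(t_0+h\tau)$ solves $(hD_\tau+h^2P)U_h=0$ for $-t_0/h\le\tau\le0$. For $\tau\le-R$ and $z\in\Omega$ put
\begin{equation}\label{eq:w}
w_h(\tau,z)=|\tau|^{n/2}\exp\Bigl(-\frac{i\tau}h\Bigl(\frac{|z|^2}2+\varphi_h(\tau,z)\Bigr)\Bigr)U_h(\tau,\tau z).
\end{equation}
This function is uniformly bounded in $L^2(\Omega)$. The transformation turns $hD_x$ into $z+\nabla\varphi_h+\tau^{-1}hD_z$, and it turns $hD_\tau$ into
\[
hD_\tau-\frac z\tau\cdot hD_z-\frac{|z|^2}2-z\cdot\nabla\varphi_h+\varphi_h+\varphi_h'+\frac{ihn}{2\tau}.
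\]
Thus $(hD_\tau+Q_h)w_h=0$ for a second order differential operator $Q_h$. By \eqref{eq:pK} and Proposition \ref{prop:phase}\,(1), its symbol $q_h(\tau,z,\zeta)$ is given exactly by
\begin{align}
\re q_h&=K_h(\tau,z,\nabla\varphi_h+\zeta/\tau)+\varphi_h+\varphi_h'\label{eq:req}\\
&=\frac{A\zeta\cdot\zeta}{2\tau^2}+\frac{(A\nabla\varphi_h+Y_h)\cdot\zeta}\tau
+(1-\chi_R)(Y_h\cdot\nabla\varphi_h+V_h),\notag\\
\im q_h&=h\im b\cdot(z+\nabla\varphi_h+\zeta/\tau)+h^2\im c\label{eq:imq}\\
&\quad+\frac h{2\tau}\bigl(n-\operatorname{tr}(A(I+\nabla^2\varphi_h))\bigr).\notag
\end{align}
We use \eqref{eq:req} to define $q_0$ as well.

By \eqref{eq:coef} and Proposition \ref{prop:phase}\,(2), the coefficients of $\re q_h$ have norm $\|\cdot\|_{\rho/2,\Omega}$ at most
\begin{equation}\label{eq:mh}
M_h(\tau)=C\bigl(\tau^{-2}+|\tau|^{-1}(g_h+\bar g_h)\bigr).
\end{equation}
The integral of $M_h$ over $[-t_0/h,-R]$ is bounded. By (H1), the coefficients of $\im q_h$ have norm $O(h)$, so the integral of these norms is bounded too. By (H4), the integral of their suprema is at most
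\[
\int_R^{t_0/h}\Bigl(h\,o(r^{1/s-1})+h^2o(r^{1/s})+\frac{Ch}r\Bigr)dr=o(h^{1-1/s}).
\]
Hence $Q_h$ satisfies the hypotheses of Theorem \ref{thm:prop}.

\smallskip
\emph{Step 2: the transformed curve.} Let $(y_h,\eta_h)$ be the integral curve of $H_{p_h}$ with value $\gamma(0)$ at $\tau=0$. It converges to $\gamma$ on bounded intervals as $h\to0$. While $z_h=y_h/\tau$ lies in $\Omega$, put
\[
\zeta_h=\tau\bigl(\eta_h-z_h-\nabla\varphi_h(\tau,z_h)\bigr),\qquad X_h=(z_h,\zeta_h).
\]
By \eqref{eq:ham} and the first line of \eqref{eq:req}, $X_h$ is an integral curve of $H_{\re q_h}$.

For $h=0$, Lemma \ref{lem:escape} gives $z_0\to\eta_-$. Moreover $|\zeta_0/\tau|\le|v|+C\bar g_0$ is integrable in $\ell$. By \eqref{eq:req},
\[
|\zeta_0'|\le C\bigl(|\zeta_0/\tau|+g_0+\bar g_0\bigr)|\zeta_0|+Ce^{-\ell}.
\]
Gronwall's inequality shows that $\zeta_0$ is bounded, and then that it converges. Since $-\zeta_0=y-\tau\eta+\nabla\Theta_0(y)$, the limit \eqref{eq:xminus} exists, and $X_0(\tau)\to X_\infty=(\eta_-,-x_-)$.

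On $B_{1/8}(X_\infty)$ we have $|H_{\re q_h}|\le C_1M_h$. Given $0<r<1/24$, use \eqref{eq:tail} to choose $\tau_*\le-R$ such that
\[
|X_0(\tau_*)-X_\infty|<r,\qquad
\limsup_{h\to0}\,C_1\int_{-t_0/h}^{\tau_*}M_h\,d\tau<r.
\]
Proposition \ref{prop:phase}\,(3) gives $X_h(\tau_*)\to X_0(\tau_*)$. For small $h$, the curve $X_h$ therefore exists on $[-t_0/h,\tau_*]$ and stays in $B_{3r}(X_\infty)$. As $r$ is arbitrary,
\begin{equation}\label{eq:limit}
X_h(-t_0/h)\to(\eta_-,-x_-)\qquad(h\to0).
\end{equation}

\smallskip
\emph{Step 3: propagation.} Fix one such $\tau_*$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\gamma(0)\notin\WF_s(u(t_0))$;
\item[(b)] $U_h(\tau_*)$ is $s$-negligible at $(y_h(\tau_*),\eta_h(\tau_*))$;
\item[(c)] $w_h(\tau_*)$ is $s$-negligible at $X_h(\tau_*)$;
\item[(d)] $w_h(-t_0/h)$ is $s$-negligible at $(\eta_-,-x_-)$.
\end{enumerate}
For (a)$\Leftrightarrow$(b), apply Theorem \ref{thm:prop} to $h^2P$ on $[\tau_*,0]$ and a large fixed ball, where the imaginary parts of the coefficients are $O(h)$. Corollary \ref{cor:inv} gives (b)$\Leftrightarrow$(c). Steps 1 and 2, Theorem \ref{thm:prop} and \eqref{eq:limit} give (c)$\Leftrightarrow$(d).

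By Proposition \ref{prop:phase}\,(4),
\[
w_h(-t_0/h,z)=(t_0/h)^{n/2}e^{it_0|z|^2/2h^2}\,(e^{i\Theta}u_0)(-t_0z/h).
\]
Now apply (a)$\Leftrightarrow$(d) to the operator $P_0$, the initial value $e^{i\Theta}u_0$ and the line $(x_-+\tau\eta_-,\eta_-)$. For $P_0$ we have $Y_h=V_h=0$, so the phases vanish. Statement (d) is thus the same for the two problems. This proves \eqref{eq:main}.

\smallskip
\emph{Step 4: the short-range case.} With $x=\tau z$,
\[
V_h=\tau^{-2}\bigl(\tfrac12x\cdot E(x)+h\tau\,x\cdot\re b(x)+(h\tau)^2\re c(x)\bigr).
\]
Under the additional hypothesis, and for small $\rho$, we get $\|V_h\|_*\le C|\tau|^{-1-\sigma}$ on $[-t_0/h,-1]$. We may assume $\sigma\le1$. Take $\varphi_h=0$ in \eqref{eq:w}, so that $\re q_h=K_h(\tau,z,\zeta/\tau)$. Then \eqref{eq:mh} holds with $|\tau|^{-1-\sigma}$ in place of $\tau^{-2}$, and the bound for $\zeta_0'$ holds with $e^{-\sigma\ell}$ in place of $e^{-\ell}$. Steps 1--3 apply with $\Theta_0=\Theta=0$. \qed

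\section{Proof of Corollary \ref{cor:smooth}}\label{sec:cor}

For $f\in L^2$ put $f^h(x)=h^{-n/2}f(x/h)$ and $\hbar=h^2$. Then $|T_\hbar f^h(X)|=h^{-n}|T_1f(X/h)|$. Outside a bounded set, a narrow cone about $X\ne0$ is covered by a geometric sequence of dilates of $B_r(X)$. Consequently
\begin{equation}\label{eq:hbar}
X\notin\HWF_s(f)\iff f^h\text{ is $2s$-negligible at $X$, with parameter }\hbar.
\end{equation}
In particular, \eqref{eq:planch} shows that $(x_0,\xi_0)\notin\HWF_s(f)$ if $x_0\ne0$ and $e^{\delta|x|^{1/s}}f$ is square integrable on a cone about $x_0$. This proves the last assertion of the corollary.

The function $u(t)^h$ solves $(\hbar D_t+Q)u^h=0$, where $Q$ has the $\hbar$-symbol
\begin{equation}\label{eq:scaled}
q=\tfrac12A(x/h)\xi\cdot\xi+hb(x/h)\cdot\xi+h^2c(x/h).
\end{equation}
Let $t<t_0$. Choose a ball $\Omega\Subset\R^n\setminus\{0\}$ that contains $(\theta-t_0)\eta_-$ for $0\le\theta\le t$. By Lemma \ref{lem:scale} the coefficients have bounded Gevrey norms on $\Omega$ of order $s$, hence of order $2s$. By (H4) their imaginary parts are $o(h^{2-1/s})=o(\hbar^{1-1/(2s)})$.

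Condition (H2) gives $A(x)x=x+o(|x|)$ and
\[
(\partial_jA)x\cdot x=x\cdot\partial_jE-E_j=o(|x|).
\]
Together with Lemma \ref{lem:scale} for $\re b$ and $\re c$, this shows that $H_{\re q}=(\eta_-,0)+o(1)$ along the segment $((\theta-t_0)\eta_-,\eta_-)$. The field is uniformly Lipschitz near the segment. Its integral curve starting at $(-t_0\eta_-,\eta_-)$ therefore follows the segment up to $o(1)$. Theorem \ref{thm:prop} and \eqref{eq:hbar} now give \eqref{eq:hwf}.

To prove \eqref{eq:smooth}, let $|\eta_-|=1$ and $(-t_0\eta_-,\eta_-)\notin\HWF_s(u_0)$. We have
\[
(e^{i\Theta}u_0)^h=e^{i\phi_h/\hbar}u_0^h,\qquad\phi_h(x)=h^2\Theta(x/h).
\]
By Proposition \ref{prop:phase} and \eqref{eq:tail}, $\phi_h\to0$ in a Gevrey norm near $-t_0\eta_-$. Corollary \ref{cor:inv} gives $(-t_0\eta_-,\eta_-)\notin\HWF_s(e^{i\Theta}u_0)$. For $P_0$ the symbol \eqref{eq:scaled} is $|\xi|^2/2$, so the ball in Theorem \ref{thm:prop} may contain the origin. Hence $f=e^{-it_0P_0}(e^{i\Theta}u_0)$ satisfies $(0,\eta_-)\notin\HWF_s(f)$.

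Write $T_hf=(T_hT_1^*)T_1f$. A Gaussian integral shows that the kernel of $T_hT_1^*$ is bounded by
\[
Ch^{-n/4}\exp\Bigl(-\frac{|x-x'|^2+h^{-1}|\xi-h\xi'|^2}{2(1+h)}\Bigr).
\]
For some $r,\delta>0$, the norm of $T_1f$ on $h^{-1}B_r((0,\eta_-))$ is $O(e^{-\delta h^{-1/s}})$. On the complement of this set the kernel is $O(e^{-1/(Ch)})$ in $L^2(dx'd\xi')$, provided that $x$ is bounded and $|\xi-\eta_-|<r/4$. Thus $(x,\eta_-)\notin\WF_s(f)$ for all $x$, and Theorem \ref{thm:main} gives \eqref{eq:smooth}. Since $\HWF_s(u_0)$ is closed, the hypothesis of \eqref{eq:smooth} also holds at all times near $t_0$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of \textup{(1)}]
We construct a metric for which rays arbitrarily close to $\gamma$ arrive from the direction $+e_1$, although $\gamma$ arrives from $-e_1$.

\emph{Step 1: the metric.} Put
\[
\omega(x)=\int_1^\infty\frac{\lambda^2}{\lambda^2+|x|^2}\,(-d\varepsilon(\lambda)).
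\]
For $r=|x|\ge1$, the monotonicity assumptions give
\[
\tfrac12\varepsilon(r)\le\omega(x)\le\varepsilon(r)+r^{-2}\Bigl(\varepsilon(1)+2\int_1^r\lambda\varepsilon(\lambda)\,d\lambda\Bigr)\le C\varepsilon(r).
\]
Cauchy's estimates for the integrand give $|\partial^\alpha\omega|\le C^{1+|\alpha|}\alpha!\,\omega\jap x^{-|\alpha|}$. With a small $\kappa>0$, set
\[
Z(x)=|x|^2e_1-x_1x,\qquad A=I+\kappa\,\omega\jap x^{-3}(x\otimes Z+Z\otimes x).
\]
Then $A$ is uniformly positive definite and has the required bounds. Since $x\cdot Z=0$, we have $Ax\cdot x=|x|^2$. On the $x_1$-axis, $A=I$ and $\nabla a_{11}=0$. So $\gamma$ is an integral curve of $H_p$. The operator $P$ is self-adjoint on $H^2(\R^n)$.

\emph{Step 2: approximate solutions.} For $\tau\le-1$ let
\[
U_h(\tau,x)=|\tau|^{-n/2}e^{i|x|^2/2\tau h}w(\tau,x/\tau).
\]
Because $Ax\cdot x=|x|^2$, this substitution turns $hD_\tau+h^2P$ into
\[
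\frac h{i\tau}\Bigl(\partial_\ell+Y\cdot\nabla_z+\frac12\operatorname{div}Y\Bigr)
+\frac{h^2}{2\tau^2}D_z\cdot A(\tau z)D_z,
\]
where
\[
Y=(A(\tau z)-I)z=-\kappa\,\omega(\tau z)\frac{|\tau z|^3}{\jap{\tau z}^3}\frac{Z(z)}{|z|}.
\]
Given $j\ge1$, choose $w_0\in C_0^\infty(B_{1/(2j)}(e_1))$ of $L^2$ norm $1$, with support disjoint from the axis. Let $w$ solve
\[
\bigl(\partial_\ell+Y\cdot\nabla_z+\tfrac12\operatorname{div}Y\bigr)w=0,\qquad w|_{\tau=-1}=w_0.
\]
The flow of $Y$ preserves $|z|$, and the equation preserves the $L^2$ norm. The derivatives of $Y$ of order at most three are $O(\kappa)$ on $\Omega_1$. So $\|w\|_{H^2}\le C_j|\tau|^{1/2}$ if $\kappa$ is small, independently of $j$. Hence $\|(hD_\tau+h^2P)U_h\|\le C_jh^2|\tau|^{-3/2}$. With $f_h=U_h(-1-t_0/h)$, Duhamel's formula gives
\[
\|f_h\|=1,\qquad e^{-it_0P}f_h=e^{-i|x|^2/2h}w_0(-x)+O(h)\quad\text{in }L^2.
\]
The FBI transform of the right side concentrates on $\{(-z,z):z\in\operatorname{supp}w_0\}$. This set lies in $B_{1/j}(\gamma(-1))$, so
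\begin{equation}\label{eq:conc}
\|T_he^{-it_0P}f_h\|_{L^2(B_{1/j}(\gamma(-1)))}\to1\qquad(h\to0).
\end{equation}

Along the flow of $Y$, the function $\mu=z\cdot e_1/|z|$ satisfies
\[
\mu'=-\kappa\,\omega(\tau z)|\tau z|^3\jap{\tau z}^{-3}(1-\mu^2).
\]
The Dini integral diverges, so $\mu\to-1$ uniformly for initial points in $\operatorname{supp}w_0$. Since $x=\tau z$ with $\tau<0$, it follows that for small $h$ the function $f_h$ belongs to
$\mathcal H=\{f\in L^2:f=0\text{ on }\{x_1<0\}\}$.

\emph{Step 3: a single initial value.} Let $\mathcal E_j$ be the set of $f\in\mathcal H$ such that
\[
\|T_he^{-it_0P}f\|_{L^2(B_{1/j}(\gamma(-1)))}\le jh\qquad(0<h\le1).
\]
It is closed, convex and symmetric. If it had an interior point, it would contain a ball about $0$, contrary to \eqref{eq:conc}. By Baire's theorem some $u_0\in\mathcal H$ lies in no $\mathcal E_j$. Then $\gamma(-1)\in\WF_s(e^{-it_0P}u_0)$ for every $s\ge1$.
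\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Choose a compactly supported $f\in L^2$ with $(0,e_1)\in\WF_s(f)$. Let $\kappa>0$ be arbitrary and put $g=\kappa\jap x^{1/s}$. In each of the four cases we find a solution with $u(t_0)=f$ and
\begin{equation}\label{eq:goal}
(-t_0e_1,e_1)\notin\HWF_s(u_0).
\end{equation}
Each operator satisfies all of (H) except the condition in question.

\emph{The real parts.} Take $P=P_0-\kappa^2|x|^2/2$ or $P=P_0+\kappa x\cdot D$. Up to an additive constant these operators are essentially self-adjoint, so $u(t)=e^{-i(t-t_0)P}f$ is defined. The symbol \eqref{eq:scaled} is a real quadratic form independent of $h$. By Theorem \ref{thm:prop} and \eqref{eq:hbar}, its Hamilton flow transports $\HWF_s$. At time $t_0$ this flow takes $(-t_0e_1,e_1)$ to a point with position
\[
\Bigl(\frac{\sinh\kappa t_0}\kappa-t_0\cosh\kappa t_0\Bigr)e_1
\quad\text{or}\quad
\Bigl(\frac{\sinh\kappa t_0}\kappa-t_0e^{\kappa t_0}\Bigr)e_1,
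\]
respectively. Neither is zero. Since $f$ has compact support, $\HWF_s(f)\subset\{x=0\}$, and \eqref{eq:goal} follows.

\emph{The imaginary part of $b$.} Take
\[
P=e^{-g}P_0e^g=P_0-i\nabla g\cdot D-\tfrac12(|\nabla g|^2+\Delta g)
\]
and $u(t)=e^{-g}e^{-i(t-t_0)P_0}(e^gf)$. Then $e^gu_0\in L^2$, which implies \eqref{eq:goal}.

\emph{The imaginary part of $c$.} Take $P=P_0+ig$. The operator $iP_0-g$ is dissipative on $C_0^\infty$. Suppose that $v\in L^2$ and $(1+g+iP_0)v=0$. Then $v$ is smooth. Pairing with $\chi_r^2v$, where $\chi_r$ is a standard cutoff at radius $r$, gives
\[
\int(1+g)\chi_r^2|v|^2dx+\frac i2\|\chi_r\nabla v\|^2=O\bigl(r^{-1}\|\chi_r\nabla v\|\,\|v\|\bigr).
\]
Letting $r\to\infty$, we find $v=0$. By the Lumer--Phillips theorem the closure of $iP_0-g$ generates a contraction semigroup $S(\theta)$. Thus $u(t)=S(t_0-t)f$ is a solution.

The function $w(\theta)=(S(\theta)f)^h$ satisfies \eqref{eq:local} with parameter $\hbar$ and symbol $q=-|\xi|^2/2-ih^2g(x/h)$. We work near the integral curve $(-\theta e_1,e_1)$, $t_0/2\le\theta\le t_0$, over a ball away from the origin. There $m=O(1)$, $m_1=o(1)$ and $\hbar^{-1}\im q\le-\kappa_1h^{-1/s}$ for some $\kappa_1>0$.

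Apply Lemma \ref{lem:energy} with index $2s$ and $\psi=(\theta-t_0/2)\,\psi_0\circ\Phi_\theta^{-1}$, where $\psi_0$ and $\Phi_\theta$ are as in the proof of Theorem \ref{thm:prop}. Then $F(t_0/2)=0$. For $\delta\le\kappa_1$, the expression in braces under the integral is at most
\[
2\delta h^{-1/s}e^{2\Psi}-2\kappa_1h^{-1/s}(e^{2\Psi}-1)\le2\delta h^{-1/s}.
\]
Gronwall's inequality gives $F(t_0)\le\exp((C\delta^2+o(1))h^{-1/s})$. On the other hand, $2\Psi(t_0)=\delta t_0h^{-1/s}$ near $(-t_0e_1,e_1)$. For small $\delta$ this shows that $u_0^h$ is $2s$-negligible at that point. By \eqref{eq:hbar}, this is \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKS} W. Craig, T. Kappeler and W. Strauss, \emph{Microlocal dispersive smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{48} (1995).

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Long-range scattering in the position representation}, J. Math. Phys. \textbf{38} (1997).

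\bibitem{FI} T. Fujii and K. Ito, \emph{Characterization of spacetime singularities for the Schr\"odinger equation by initial state}, arXiv:2604.02982.

\bibitem{HW} A. Hassell and J. Wunsch, \emph{The Schr\"odinger propagator for scattering metrics}, Ann. of Math. \textbf{162} (2005).

\bibitem{HLSZ} M. Hitrik, R. Lascar, J. Sj\"ostrand and M. Zerzeri, \emph{Semiclassical Gevrey operators and magnetic translations}, arXiv:2009.09128.

\bibitem{IN} K. Ito and S. Nakamura, \emph{Singularities of solutions to the Schr\"odinger equation on scattering manifold}, Amer. J. Math. \textbf{131} (2009); arXiv:0711.3258.

\bibitem{IS} K. Ito and E. Skibsted, \emph{Scattering theory for Riemannian Laplacians}, J. Funct. Anal. \textbf{264} (2013).

\bibitem{KT} K. Kajitani and G. Taglialatela, \emph{Microlocal smoothing effect for Schr\"odinger equations in Gevrey spaces}, J. Math. Soc. Japan \textbf{55} (2003).

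\bibitem{Ma} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem{MNS1} A. Martinez, S. Nakamura and V. Sordoni, \emph{Analytic smoothing effect for the Schr\"odinger equation with long-range perturbation}, Comm. Pure Appl. Math. \textbf{59} (2006).

\bibitem{MNS2} A. Martinez, S. Nakamura and V. Sordoni, \emph{Analytic wave front set for solutions to Schr\"odinger equations}, Adv. Math. \textbf{222} (2009); arXiv:0706.0415.

\bibitem{MNS3} A. Martinez, S. Nakamura and V. Sordoni, \emph{Analytic wave front set for solutions to Schr\"odinger equations II: long range perturbations}, Comm. Partial Differential Equations \textbf{35} (2010); arXiv:0807.4982.

\bibitem{Mi} R. Mizuhara, \emph{Microlocal smoothing effect for the Schr\"odinger evolution equation in a Gevrey class}, arXiv:0804.2547.

\bibitem{Na1} S. Nakamura, \emph{Propagation of the homogeneous wave front set for Schr\"odinger equations}, Duke Math. J. \textbf{126} (2005).

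\bibitem{Na2} S. Nakamura, \emph{Semiclassical singularity propagation property for Schr\"odinger equations}, J. Math. Soc. Japan \textbf{61} (2009); arXiv:math/0605742.

\bibitem{RZ} L. Robbiano and C. Zuily, \emph{Microlocal analytic smoothing effect for the Schr\"odinger equation}, Duke Math. J. \textbf{100} (1999).

\bibitem{Wu} J. Wunsch, \emph{Propagation of singularities and growth for Schr\"odinger operators}, Duke Math. J. \textbf{98} (1999).

\bibitem{Ya} D. R. Yafaev, \emph{Wave operators for the Schr\"odinger equation}, Theoret. and Math. Phys. \textbf{45} (1980).

\end{thebibliography}

\end{document}
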